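# Graded $\mathfrak{gl}_2$-foams over arbitrary Frobenius algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schelstraete proved by rewriting that the graded-2-category $\mathbf{GFoam}_d$, which underlies odd Khovanov homology, has the expected basis. Its dots form the algebra $\Bbbk[x]/(x^2)$. We prove the basis theorem with any graded-commutative Frobenius algebra in its place, over any graded-commutative ground ring, with colour-dependent gradings and a twisting parameter. For $d\ge3$ we show that no other choice of the structure constants in our presentation has the expected basis. We also prove that $\mathbf{GFoam}_d$ is isomorphic to its variant $\mathbf{GFoam}'_d$, answering a question of Schelstraete. The main tool is an explicit faithful representation.

## 1. Introduction

### Known results

Schelstraete and Vaz [SV] introduced $\mathbf{GFoam}_d$ to construct odd Khovanov homology for tangles. It is defined by generators and relations, and its interchange law holds only up to scalars.

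The main theorem of [S] says that every reduced family of foams is a basis of the corresponding Hom space. The proof uses higher rewriting, described there as the only known approach. In [S, §4.5], colour-independent scalar deformations of the relations are examined. Exactly one further solution $\mathbf{GFoam}'_d$ is found, and it is left open whether the two are isomorphic. They correspond to the type X and type Y link homologies [ES], which are known to be isomorphic (see [MW]). We know of no stronger basis theorem for graded foams. The later paper [BS] applies rewriting to categories of affine Brauer type.

More is known for the ordinary interchange law. Cup-foam bases for $\mathfrak{gl}_2$-foams and their rank-two deformations appear in [EST, BHPW]. Goertz, Marino and Wedrich [GMW] construct a Bar-Natan 2-category for every ordinary commutative Frobenius algebra that is free over its ground ring. These results do not cover traces of odd degree. For such traces, Clivio [C] describes the signs in the closed two-dimensional theory.

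### New results

Precise statements are in §2.4.

* **Theorem A** is the basis theorem for every graded-commutative Frobenius algebra $A$, of any rank and with a trace of any degree. It allows a twist by any degree-zero unit $u$ that fixes the handle element. It contains the theorem of [S] and its equivariant deformation. It also covers, for instance, the cohomology rings of closed oriented manifolds of odd dimension.
* **Theorem B** is the converse. For $d\ge 3$, these are the only sphere, neck-cutting, bubble and squeezing coefficients for which the basis theorem holds.
* **Theorem C** gives an explicit isomorphism $\mathbf{GFoam}'_d\cong\mathbf{GFoam}_d$ fixing all objects and 1-morphisms. It also shows that for other algebras $A$ the twist $u$ cannot be removed in this way.

The proofs use neither rewriting nor the results of [S]. We colour the plane like a checkerboard and attach a graded line to each black region. This makes the commutation rule for saddles local, and leads to a faithful representation.

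The analysis of pairs of saddles is modelled on Ozsváth–Rasmussen–Szabó [ORS] and Putyra [P]. A checkerboard colouring is used in [ORS] to compare sign assignments. Bending and cup foams are standard [EST, BHPW], and Lemma 3 is a simple case of annular evaluation [QR].

## 2. Definitions and statements

### 2.1 Graded algebra

Fix a commutative ring $\Bbbk$, an abelian group $G$, and a bimultiplicative map $\mu:G\times G\to\Bbbk^\times$ with $\mu(g,g')\mu(g',g)=1$. Then $\sigma(g)=\mu(g,g)$ is a homomorphism with $\sigma(g)^2=1$. Elements are assumed homogeneous, and $\mu(a,b)$ means $\mu(|a|,|b|)$. Two elements or operators *graded-commute* if $ab=\mu(a,b)ba$.

Let $R$ be a graded-commutative $\Bbbk$-algebra, for example $\Bbbk$. Let $A$ be a graded-commutative $R$-algebra, with degree-zero part $A_0$. Linear algebra is over $R$ with the Koszul rule: the symmetry is $v\otimes w\mapsto\mu(v,w)w\otimes v$, and linear maps satisfy $f(rv)=\mu(f,r)rf(v)$. Tensor products may therefore be indexed by unordered finite sets.

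In a tensor power of $A$, we write $a[c]$ for $a$ placed in the factor $c$. For $T=\sum a\otimes b$ we put $T[c,c']=\sum a[c]b[c']$. Given a linear map $\varepsilon:A\to R$, we define $\varepsilon_c(a[c]v)=\varepsilon(a)v$ when $v$ does not involve the factor $c$.

Fix $\delta\in G$ and put $\pi=\sigma(\delta)$. A *Frobenius structure* is a linear map $\varepsilon:A\to R$ of degree $-\delta$ together with an element $\Delta=\sum p\otimes q\in A\otimes A$ of degree $\delta$, such that
$$a[1]\Delta=a[2]\Delta\quad(a\in A),\qquad \varepsilon_1\Delta=1. \tag{F}$$
We then write $a\Delta$ for either product. The *handle element* is $H=\sum pq$.

If $A$ is finitely generated projective and the pairing $\varepsilon(ab)$ is perfect, then such a $\Delta$ exists. It is the usual copairing, characterised by $\varepsilon_1(\Delta\,a[1])=a$.

**Lemma 1.** Assume (F). If $T\in A\otimes A$ has degree $\delta$ and $a[1]T=a[2]T$ for all $a$, then $T=(\varepsilon_1T)\Delta$. Moreover,
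$$\Delta[2,1]=\pi\Delta[1,2],\qquad \pi H=H,\qquad \sum\mu(\delta,q)\,p\,\varepsilon(qa)=a .$$

*Proof.* In $A^{\otimes3}$ we have
$$\Delta[1,2]T[2,3]=\Delta[1,2]T[1,3]=\pi T[1,3]\Delta[1,2]=\pi T[1,3]\Delta[3,2].$$
Applying $\varepsilon_1$ gives $T[2,3]=\pi(\varepsilon_1T)\Delta[3,2]$. Taking $T=\Delta$ gives the symmetry of $\Delta$. The first assertion and $\pi H=H$ follow. Finally,
$$a=\varepsilon_2(\Delta[2,1]a[2])=\pi\sum\mu(-\delta,p)\,p\,\varepsilon(qa),$$
and $\pi\mu(-\delta,p)=\mu(\delta,q)$. ∎

### 2.2 The presentation

Fix $d\ge1$ and the following parameters. We do not yet assume (F).

* Decompositions $\delta=\alpha_i+\beta_i$ for $1\le i<d$. Put $X_i=\sigma(\alpha_i)$, $Y_i=\sigma(\beta_i)$ and $Z_i=\mu(\alpha_i,\beta_i)$, so that $X_iY_i=\pi$.
* A linear map $\varepsilon:A\to R$ of degree $-\delta$.
* Elements $\Delta=\sum p\otimes q$ and $\Theta_1,\dots,\Theta_{d-1}$ of degree $\delta$ in $A\otimes A$.
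* Elements $\kappa_1,\dots,\kappa_{d-2}\in A_0$.

We define a graded-2-category $\mathbf F_d$.

Its objects are partitions $\lambda$ of $\{1,\dots,d\}$ into pairs $\{i,i+1\}$ and singletons. The singletons are called *thin positions*.

Its 1-morphisms, called *webs*, are composable words in letters $M_i$ and $S_i$, read from right to left. The letter $M_i$ joins the thin positions $i,i+1$ into a pair, and $S_i$ separates this pair. Both have *colour* $i$. Colours $i,j$ are *distant* if $|i-j|>1$. Put $\bar M_i=S_i$ and $\bar S_i=M_i$, and extend the bar to words by reversing their order.

The generating 2-morphisms are as follows.

| Generator | Type | Degree |
|---|---|---|
| dot $a[j]$, with $a\in A$ and $j$ thin | $1_\lambda\to1_\lambda$ | $\lvert a\rvert$ |
| $\mathrm{cup}_i$ | $1\to M_iS_i$ | $-\beta_i$ |
| $\mathrm{cap}_i$ | $M_iS_i\to1$ | $-\alpha_i$ |
| $\mathrm{zip}_i$ | $1\to S_iM_i$ | $\alpha_i$ |
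| $\mathrm{unzip}_i$ | $S_iM_i\to1$ | $\beta_i$ |
| crossing $\chi$, for letters of distant colours | $EE'\to E'E$ | $0$ |

Whiskering is written by juxtaposition and is often omitted. A *diagram* is a vertical composite of whiskered generators. The module $\operatorname{Hom}(W,W')$ is the free $R$-module on diagrams $W\to W'$, modulo the relations below in all contexts.

The first relation is the interchange law
$$(fW')\circ(Vg)=\mu(f,g)\,(V'g)\circ(fW)\qquad(f:V\to V',\ g:W\to W').$$
In the remaining relations, an omitted colour is $i$.

**(R1) Dots.** The map $a\mapsto a[j]$ is an $R$-algebra homomorphism. We have $a[j]S=Sa[j]$ for $j\ne i,i+1$, and $a[i]S=a[i+1]S$.

**(R2) Crossings.** Crossings satisfy $\chi\circ\chi=1$ and the braid relation. For a cap or unzip $\varphi:E\bar E\to1$ and a letter $E'$ of distant colour,
$$(E'\varphi)\circ(\chi\bar E)=(\varphi E')\circ(E\chi).$$
The upside-down version of this pitchfork relation holds for cups and zips.

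**(R3) Zigzags.**
$$\begin{aligned}(\mathrm{cap}\,M)\circ(M\,\mathrm{zip})&=1,&(S\,\mathrm{cap})\circ(\mathrm{zip}\,S)&=X_i,\\(\mathrm{unzip}\,S)\circ(S\,\mathrm{cup})&=Z_i^2,&(M\,\mathrm{unzip})\circ(\mathrm{cup}\,M)&=Y_iZ_i^2.\end{aligned}$$

**(R4) Spheres.** Writing $a$ for the endomorphism $M\,a[i]\,S$,
$$\mathrm{cap}\circ a\circ\mathrm{cup}=\mu(\delta-|a|,\beta_i)\,\varepsilon(a).$$

**(R5) Neck-cutting.** With the same abbreviation,
$$1_{MS}=\sum\mu(\delta,q)\;p\circ\mathrm{cup}\circ\mathrm{cap}\circ q.$$

**(R6) Bubbles.** $\mathrm{unzip}\circ\mathrm{zip}=\Theta_i[i,i+1]$.

**(R7) Squeezing.** Put $P_i=(M_i\,\mathrm{zip}_{i+1}S_i)\circ\mathrm{cup}_i$ and $Q_i=\mathrm{cap}_i\circ(M_i\,\mathrm{unzip}_{i+1}S_i)$. Then
$$1_{M_iS_{i+1}M_{i+1}S_i}=P_i\circ\kappa_i[i+2]\circ Q_i .$$

The analogues of (R1) for $M$ follow from interchange and the first zigzag. Interchange, (R1), (R4) and (R6) also give
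$$Q_i\circ P_i=(\varepsilon_1\Theta_{i+1})[i+2]. \tag{1}$$
Indeed, for a term $a\otimes b$ of $\Theta_{i+1}$, moving $b[i+2]$ below the cup contributes $\mu(b,-\beta_i)$. This cancels the factor $\mu(b,\beta_i)$ from (R4).

### 2.3 Disc foams

Draw a web $W$ in a horizontal strip, with its source at the bottom and positions increasing to the right. Draw only the thin positions, so that $S_i$ becomes $\cup$ and $M_i$ becomes $\cap$. This gives a flat tangle $|W|$.

For parallel webs $W,W'$, let $\Pi(W,W')$ be the set of circles obtained by gluing $|W|$ and $|W'|$ along their endpoints. Put
$$\mathcal A(W,W')=A^{\otimes\Pi(W,W')}.$$

By (R1), a dot on $W$ depends only on the component of $|W|$ that carries it. For $f:W\to W'$, let a dot $a$ on $W'$ act by $a\cdot f=a\circ f$, and let a dot $a$ on $W$ act by $a\cdot f=\mu(a,f)f\circ a$. By interchange, these actions graded-commute and agree at the common endpoints. Thus $\operatorname{Hom}(W,W')$ is an $\mathcal A(W,W')$-module.

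A diagram $F:W\to W'$ traces a surface $\Sigma(F)$ whose boundary circles are $\Pi(W,W')$. Cups and caps are births and deaths of circles, zips and unzips are saddles, and crossings are isotopies.

A *disc foam* is a diagram without dots whose surface is a disjoint union of discs. We say that $\mathbf F_d$ has the *basis property* if every disc foam $W\to W'$ is a free generator of the $\mathcal A(W,W')$-module $\operatorname{Hom}(W,W')$.

If $F$ has dots and $\Sigma(F)$ is a union of discs, let $a_F\in\mathcal A(W,W')$ be the product of the dots, each placed on the boundary circle of its disc. This is well defined up to $\Bbbk^\times$.

### 2.4 The theorems

Suppose that (F) holds and that $u\in A_0^\times$ satisfies $uH=H$. Put $u_i=u$ for odd $i$ and $u_i=u^{-1}$ for even $i$. We write $\mathbf F_d(A,u)$ for $\mathbf F_d$ with
$$\Theta_i=Z_iu_i\Delta,\qquad\kappa_i=Z_{i+1}^{-1}u_i. \tag{2}$$

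**Theorem A.** For all parallel webs $W,W'$ in $\mathbf F_d(A,u)$, there is a disc foam $W\to W'$. For every such disc foam $F_0$, the map
$$A^{\otimes\Pi(W,W')}\longrightarrow\operatorname{Hom}(W,W'),\qquad a\longmapsto a\cdot F_0,$$
is bijective. If $F:W\to W'$ is any diagram whose surface is a union of discs, then $F=v\,a_F\cdot F_0$ for a degree-zero unit $v\in\mathcal A(W,W')$. When $u\in\Bbbk^\times$, one can take $v\in\Bbbk^\times$.

**Theorem B.** Let $d\ge3$, and take arbitrary parameters in §2.2. If $\mathbf F_d$ has the basis property, then (F) holds, and (2) holds for some $u\in A_0^\times$ with $uH=H$.

By an *isomorphism over webs* we mean a degree-preserving linear isomorphism of graded-2-categories that is the identity on objects and webs.

**Theorem C.**

1. Let $R=\Bbbk$ and $A=\Bbbk[x]/(x^2)$, with $|x|=\delta$, $\varepsilon(1)=0$ and $\varepsilon(x)=1$. For every $u\in\Bbbk^\times$ with $uH=H$, there is an isomorphism over webs $\mathbf F_d(A,u)\cong\mathbf F_d(A,1)$. In particular, $\mathbf{GFoam}'_d\cong\mathbf{GFoam}_d$.
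2. Over every field $\Bbbk$ of characteristic different from $2$, there is a six-dimensional Frobenius algebra $A$ with $H=0$ such that, for $d\ge3$, no two of the $\mathbf F_d(A,u)$ with $u\in\Bbbk^\times$ are isomorphic over webs.

### 2.5 Examples

**The theorem of [S].** Take $R=\Bbbk$, $G=\mathbb Z^2$ and
$$\mu((a,b),(a',b'))=X^{aa'}Y^{bb'}Z^{ab'-ba'},\qquad X^2=Y^2=1.$$
Take $\alpha_i=(1,0)$, $\beta_i=(0,1)$, and $A$ as in Theorem C(1). Then
$$\pi=XY,\qquad\Delta=x\otimes1+XY\,1\otimes x,\qquad H=(1+XY)x.$$
Neck-cutting reads $1=x\circ\mathrm{cup}\circ\mathrm{cap}+\mathrm{cup}\circ\mathrm{cap}\circ x$.

For $u=1$, the bubble is $Zx[i]+XYZx[i+1]$ and $\kappa_i=Z^{-1}$. This is the presentation of $\mathbf{GFoam}_d$ in [S, §4.1]. For $u=XY$ we obtain the presentation of $\mathbf{GFoam}'_d$ in [S, §4.5].

A reduced family contains, for each subset of $\Pi(W,W')$, a union of discs with one dot on each disc in that subset. By Theorem A it agrees, up to units of $\Bbbk$, with the monomial basis. This recovers the main theorem of [S].

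**Equivariant foams.** Let
$$R=\Bbbk[h,t]/((1-\pi)h,(1-\pi)t),\qquad A=R[x]/(x^2-hx-t),$$
where $|x|=|h|=\delta$ and $|t|=2\delta$. Let $\varepsilon$ be the coefficient of $x$. Then $\Delta=x\otimes1+\pi\,1\otimes x-h$ satisfies (F). By Theorem A, the Hom spaces are free over $R$ of rank $2^{|\Pi(W,W')|}$. The relations in $R$ are forced by $x^2=\pi x^2$, and they also appear in [P].

**Higher rank.** Let $\Bbbk$ be a field and $N$ a closed oriented manifold. Take $G=\mathbb Z$, $\mu(g,g')=(-1)^{gg'}$, $\delta=\dim N$ and $A=H^*(N;\Bbbk)$. Poincaré duality gives (F), so $\operatorname{Hom}(W,W')$ is a shift of $H^*(N^{\Pi(W,W')};\Bbbk)$. The even and odd specialisations of [S] correspond to the sphere and the circle.

## 3. Spanning

In this section the parameters are arbitrary.

**Lemma 2.** The algebra $\operatorname{End}(1_\lambda)$ is spanned by products of dots.

*Proof.* The string diagram of a diagram $1_\lambda\to1_\lambda$ consists of dots and closed coloured curves. Only distant colours cross, so every curve is simple.

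A generic isotopy of such a picture decomposes into the usual elementary moves: changes of height order, zigzags, pitchforks, Reidemeister II and III moves, and passages of a dot across a curve. By interchange and (R1)–(R3), we may therefore move a curve of colour $i$ across curves of distant colours and across dots at positions $j\ne i,i+1$. This changes the value only by a unit of $\Bbbk$.

Choose a curve bounding a disc of least area, and let $i$ be its colour. No curve of colour $i-1$, $i$ or $i+1$ meets the interior of this disc, because such a curve would bound a smaller one. Hence all dots at positions $i,i+1$ in the disc can be gathered near one point. Shrink the curve to a small circle containing these dots and nothing else.

Relations (R1) and (R4), or relation (R6), now remove the circle. Induction on the number of curves finishes the proof. ∎

**Lemma 3.** Let $U:\lambda\to\lambda$ be a nonempty word. After cyclic rotation and exchanges of adjacent letters of distant colours, it contains a subword $M_iS_i$ or $M_iS_{i+1}M_{i+1}S_i$.

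*Proof.* The letters of each colour alternate cyclically between $S$ and $M$. By considering the least colour that occurs, we find after rotation a subword $M_iVS_i$ in which $V$ has no letter of colour $i-1$ or $i$. Among all subwords of this form, choose one with $i$ maximal.

Position $i+1$ is thin at both ends of $V$. The letters of colour $i+1$ in $V$ therefore form a word $(S_{i+1}M_{i+1})^n$.

If $n\ge2$, then $V$ contains a subword $M_{i+1}V'S_{i+1}$ with no colour $i$ or $i+1$ in $V'$. This contradicts maximality. If $n=0$, then $V$ commutes with $M_i$, and we obtain $M_iS_i$.

If $n=1$, write $V=V_1S_{i+1}V_2M_{i+1}V_3$. Each $V_j$ commutes with letters of colour $i$. Positions $i+1,i+2$ are paired throughout $V_2$, so $V_2$ has no letter of colour $i+2$ and also commutes with $S_{i+1}$. Our subword can thus be changed into $V_1V_2(M_iS_{i+1}M_{i+1}S_i)V_3$. ∎

**Bending.** For a letter $E$, let $\varphi:1\to\bar EE$ be the cup or zip. By (R3), the map
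$$\operatorname{Hom}(EW,W')\to\operatorname{Hom}(W,\bar EW'),\qquad f\mapsto(\bar Ef)\circ(\varphi W),$$
is bijective. On each homogeneous component its inverse is, up to a unit, given by attaching a cap or unzip.

The sets of boundary circles on the two sides are naturally identified. Every circle meets $|W|$ or $|W'|$, so interchange shows that the map is $\mathcal A$-linear. Bending and unbending change the surface by attaching discs along boundary arcs, so they preserve unions of discs. The same statements hold for bending on the right.

In particular, bending identifies $\operatorname{Hom}(W,W')$ with $\operatorname{Hom}(1,\bar WW')$, and $\operatorname{Hom}(1,EU)$ with $\operatorname{Hom}(1,UE)$.

**Proposition 4.** Every $\operatorname{Hom}(W,W')$ is generated over $\mathcal A(W,W')$ by some disc foam.

*Proof.* By bending, it suffices to treat $\operatorname{Hom}(1_\lambda,U)$. We induct on the length of $U$, starting with Lemma 2. The assertion is invariant under cyclic rotation, by bending. It is also invariant under exchange of distant letters, since crossings are invertible. So Lemma 3 leaves two cases.

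Suppose $U=U_1M_iS_iU_2$. By induction, some disc foam $F'$ generates $\operatorname{Hom}(1,U_1U_2)$. For $f:1\to U$, relation (R5) gives
$$f=\sum\mu(\delta,q)\,p\circ\mathrm{cup}\circ(\mathrm{cap}\circ q\circ f).$$
Each expression in parentheses lies in $\mathcal A(1,U_1U_2)\cdot F'$. Moving its dots above the cup shows that the disc foam $\mathrm{cup}\circ F'$ generates.

Suppose $U=U_1M_iS_{i+1}M_{i+1}S_iU_2$. The same argument with (R7) shows that $P_i\circ F'$ generates. This is a disc foam, because $P_i$ creates a circle and merges it into an existing strand. ∎

## 4. A planar field theory

In §§4–5 we assume (F) and $uH=H$. For $i\in\mathbb Z/2$ define $g_i\in G$ and $k_i\in A_0^\times$ by
$$g_0=\delta,\quad g_1=0,\qquad k_0=\pi u,\quad k_1=1.$$
By Lemma 1, $k_iH=H$.

A *label* is the generator $\theta$ of a free graded $R$-module of rank one. We also write $\theta$ for the operator $v\mapsto\theta\otimes v$, and $\partial_\theta$ for its inverse. Operators on different tensor factors graded-commute. If $\theta,\theta'$ are distinct labels of the same degree $g$, then
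$$\partial_\theta\,\theta'=\sigma(g)\cdot(\text{renaming of $\theta$ as $\theta'$}). \tag{3}$$

### 4.1 The operators

Let $C$ be a finite disjoint union of circles in the oriented plane. Shade its complementary regions alternately white (shade $0$) and black (shade $1$), with the unbounded region white. Give each black region a label of degree $-\delta$. Each circle $c$ borders exactly one black region, whose label we denote by $\theta_c$. Define
$$V(C)=A^{\otimes\{\text{circles of }C\}}\otimes\bigotimes_{\text{black regions}}R\theta .$$
Planar isotopies act by renaming factors. Dots act by left multiplication.

We use three auxiliary operators.

* The algebra map $m$ multiplies the factors of two circles $c,c'$ into one factor.
* In the opposite direction, $D_{c,c'}(v)=\Delta[c,c']\tilde v$, where $m\tilde v=v$. By (F), this does not depend on the lift $\tilde v$.
* If $c,c'$ border different black regions, $J_{c,c'}$ replaces their two labels by one: $\theta_c\theta_{c'}v\mapsto\theta v$. This map is invertible.

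Both $D$ and $J$ have degree $\delta$, and
$$D_{c',c}=\pi D_{c,c'},\qquad J_{c',c}=\pi J_{c,c'},\qquad mD_{c,c'}=H,\qquad D_{c,c'}m=\Delta[c,c']. \tag{4}$$

**Saddles.** Let $\gamma$ be an oriented arc meeting $C$ exactly at its endpoints. Let $t,h$ be the circles at its tail and head. Let $l,r$ be the circles on its left and right after surgery along $\gamma$. The Jordan curve theorem gives two possibilities.

* If $t\ne h$, the surgery is a *merge*. The region containing $\gamma$ stays connected, and the two distinct regions beyond its endpoints are joined.
* If $t=h$, the surgery is a *split*, and $l\ne r$. The region containing $\gamma$ is cut in two, and no regions are joined.

Define the saddle operator $s_\gamma$ by the following table.

| | Merge | Split |
|---|---|---|
| $\gamma$ in a white region | $J_{t,h}\,m$ | $k_0D_{l,r}$ |
| $\gamma$ in a black region | $m$ | $J_{l,r}^{-1}D_{l,r}$ |

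Here $k_0$ may be placed on either new circle. If $\gamma$ has shade $i$, then $s_\gamma$ has degree $g_i$, whether it is a merge or a split. Reversing $\gamma$ multiplies $s_\gamma$ by $\sigma(g_i)$.

**Births and deaths.** Suppose a circle $c$ bounds a disc of shade $i$ containing no other circle. Let $\iota_c$ insert $1\in A$ in the factor $c$. Define the birth $b$ and the death $e$ of $c$ by
$$b=\iota_c,\quad e=\varepsilon_c\,k_0^{-1}[c]\quad(i=0),\qquad\qquad b=\theta_c\iota_c,\quad e=\varepsilon_c\partial_{\theta_c}\quad(i=1).$$
Their degrees are $g_i-\delta$ and $-g_i$.

### 4.2 Their relations

**Lemma 5.** Dots, births, deaths and saddles with disjoint supports graded-commute.

*Proof.* A birth or death involves only its own circle and label, so the Koszul rule applies. Dots graded-commute with $m$, $D$ and $J^{\pm1}$. In particular, the factors $k_0$ can be moved freely.

It remains to consider two disjoint arcs $\gamma,\gamma'$. Counting circles shows that surgery on $\gamma$ changes the type (merge or split) of $\gamma'$ exactly when surgery on $\gamma'$ changes the type of $\gamma$. When this happens, the two arcs initially have the same type. This leaves three cases.

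*Case 1: neither type changes.* Operators on circles graded-commute with operators on labels, so we can treat the two kinds separately.

Among the four configurations, take the one with the most circles. The two surgeries determine two edges on its set of circles. These edges form a forest, and the other three sets of circles arise by contracting them. The required identities are
$$mm'=m'm,\qquad mD'=D'm,\qquad DD'=\pi D'D.$$
The first is clear. The second holds because $m$ is an algebra map. In the third, the two composites multiply a lift by the same two copies of $\Delta$ in opposite orders.

On labels there is nothing to prove unless both saddles involve $J^{\pm1}$. In that case the same description by a forest applies to the black regions. It suffices to prove $JJ'=\pi J'J$, since the other identities follow by inverting maps.

For disjoint edges this is the Koszul rule. Reversing an edge multiplies both sides by $\pi$, so edges that share a vertex may be taken to be $(c_1,c_3)$ and $(c_2,c_3)$. The identity is then $\partial_{\theta_{c_1}}\partial_{\theta_{c_2}}=\pi\partial_{\theta_{c_2}}\partial_{\theta_{c_1}}$.

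*Case 2: both arcs are merges, and each becomes a split.* The arcs join the same two circles. They therefore lie in the same region, of shade $i$ say. Orient both from the first circle to the second. The first operator is then the same in either order of surgery.

After both surgeries, the circle on the left of $\gamma$ is on the right of $\gamma'$, and conversely. By (4), the second operators differ by $\sigma(g_i)=\mu(g_i,g_i)$, as required.

*Case 3: both arcs are splits, and each becomes a merge.* Their endpoints alternate on one circle. Since the arcs are disjoint, they lie on opposite sides of it. Say $\gamma$ is white and $\gamma'$ is black.

By (4), $s_{\gamma'}s_\gamma$ is multiplication by $k_0H$, while $s_\gamma s_{\gamma'}$ is multiplication by $H$ or $\pi H$. All of these equal $H$, and the required commutation factor is $\mu(\delta,0)=1$. ∎

The *dual arc* $\gamma^*$ crosses the surgery band of $\gamma$ from left to right. It has the opposite shade, and surgery along it restores $C$.

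**Lemma 6.** The following identities hold, up to the evident renamings.

1. For a circle $c$ bounding an empty disc of shade $i$, we have $e\,a[c]\,b=\mu(a,g_i-\delta)\,\varepsilon(k_i^{-1}a)$.
2. If $\gamma$ runs from a newborn circle to another circle, then $s_\gamma b=1$.
3. If $\gamma$ cuts off an empty disc on its left and $e$ kills the resulting circle, then $e\,s_\gamma=1$.
4. If $\gamma$ has shade $i$, then $s_{\gamma^*}s_\gamma=k_{i-1}\Delta[h,t]$, where $\Delta[c,c]=H[c]$.

*Proof.* The first three statements follow directly from the definitions, using $\varepsilon_1\Delta=1$ for the third.

For the fourth, suppose first that $\gamma$ is a split. Then both sides are multiplication by $H$. If $\gamma$ is a merge, then $h$ lies on the left of $\gamma^*$ and $t$ on its right. For black $\gamma$ the composite is $k_0D_{h,t}m=k_0\Delta[h,t]$. For white $\gamma$ it is
$$J_{h,t}^{-1}D_{h,t}J_{t,h}m=\pi J_{h,t}^{-1}J_{t,h}D_{h,t}m=\Delta[h,t].\qquad ∎$$

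## 5. The representation and the proof of Theorem A

### 5.1 The representation

For $U:\lambda\to\lambda$, let $\hat U$ be the closure of $|U|$ by nested arcs on the right. Its circles are identified with $\Pi(1_\lambda,U)$. Since the erased positions come in pairs, the region between thin positions $i$ and $i+1$ has shade $i$ modulo $2$.

Give each occurrence of $S_i$ in $U$ a label $\xi$ of degree $\eta_i=\alpha_i-g_i$. Set
$$\rho(U)=V(\hat U)\otimes\bigotimes_{\text{letters $S$ in }U}R\xi .$$
This is a free $\mathcal A(1_\lambda,U)$-module of rank one. The product $\omega_U$ of all labels, in any fixed order, generates it.

Let dots act by multiplication. Let a crossing act by the isotopy that slides its two arcs vertically past each other.

For a zip, let $\gamma$ be the horizontal arc from position $i+1$ to position $i$. Its left side is the lower side. For an unzip, let $\gamma^*$ be the upward arc from $M_i$ to $S_i$, which is dual to $\gamma$. Define
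$$\begin{aligned}\rho(\mathrm{zip}_i)&=\xi\,s_\gamma,&\rho(\mathrm{cap}_i)&=\sigma(g_i)\,e\,\partial_\xi,\\ \rho(\mathrm{cup}_i)&=\sigma(g_i)Y_iZ_i\,k_i\,\xi\,b,&\rho(\mathrm{unzip}_i)&=\pi Z_i\,k_i^{-1}s_{\gamma^*}\partial_\xi .\end{aligned}$$
Here $\xi$ is the label of the letter $S_i$ being created or removed. The factor $k_i^{\pm1}$ is a dot on a circle produced by the operation. These maps have degrees $\alpha_i$, $-\alpha_i$, $-\beta_i$ and $\beta_i$, as they should.

**Proposition 7.** These formulas define a linear functor $\rho$ from the category of webs $\lambda\to\lambda$ in $\mathbf F_d(A,u)$ to graded $R$-modules.

*Proof.* We check each relation inside an arbitrary web $\lambda\to\lambda$.

*Interchange, (R1) and (R2).* Interchange follows from Lemma 5 and the Koszul rule for the labels $\xi$. Relation (R1) is immediate. The two sides of each relation in (R2) are the same renaming, or the same surgery combined with a renaming.

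*Relation (R3).* The coefficients of zip and cap multiply to $\sigma(g_i)$. Those of cup and unzip multiply to
$$\pi\sigma(g_i)Y_iZ_i^2=\sigma(\eta_i)Z_i^2.$$
Apply Lemma 6(2) and (3), reversing the arc where necessary. In the two zigzags on $S$, one label $\xi$ is created and a different one is removed. By (3), this contributes a further factor $\sigma(\eta_i)$. The results are as follows.

| Composite | Small circle | Value |
|---|---|---|
| $(\mathrm{cap}\,M)\circ(M\,\mathrm{zip})$ | right of $\gamma$ | $\sigma(g_i)\cdot\sigma(g_i)=1$ |
| $(S\,\mathrm{cap})\circ(\mathrm{zip}\,S)$ | left of $\gamma$ | $\sigma(g_i)\cdot\sigma(\eta_i)=X_i$ |
| $(\mathrm{unzip}\,S)\circ(S\,\mathrm{cup})$ | tail of $\gamma^*$ | $\sigma(\eta_i)Z_i^2\cdot\sigma(\eta_i)=Z_i^2$ |
| $(M\,\mathrm{unzip})\circ(\mathrm{cup}\,M)$ | head of $\gamma^*$ | $\sigma(\eta_i)Z_i^2\cdot\sigma(\delta-g_i)=Y_iZ_i^2$ |

*Relation (R4).* By Lemma 6(1), the left side acts by
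$$Y_iZ_i\,\mu(a,\eta_i)\,\mu(a,g_i-\delta)\,\varepsilon(a)=Y_iZ_i\,\mu(a,-\beta_i)\,\varepsilon(a).$$
This is the right side, since $Y_iZ_i=\mu(\delta,\beta_i)$.

*Relation (R5).* The module $\rho(U_1M_iS_iU_2)$ is spanned by the images of the maps $\rho(a\circ\mathrm{cup})$. Precompose the right side of (R5) with $a\circ\mathrm{cup}$ and use (R4). The factor $\mu(\delta-|qa|,\beta_i)$ cancels the one obtained by moving $\varepsilon(qa)$ past the cup. By Lemma 1, the result acts as
$$\Big(\sum\mu(\delta,q)\,p\,\varepsilon(qa)\Big)\circ\mathrm{cup}=a\circ\mathrm{cup}.$$

*Relation (R6).* By Lemma 6(4), the bubble acts by
$$\pi Z_ik_i^{-1}k_{i-1}\Delta[i,i+1]=Z_iu_i\Delta[i,i+1].$$

*Relation (R7).* Formula (1) uses only relations already checked. Hence $\rho(Q_i)\rho(P_i)$ is the dot $Z_{i+1}u_{i+1}=\kappa_i^{-1}$ at position $i+2$. By Lemma 6(2), $\rho(P_i)$ is bijective. Its inverse is therefore $\rho(\kappa_i[i+2]\circ Q_i)$, which proves (R7). ∎

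### 5.2 Evaluation

Define an $\mathcal A(1_\lambda,U)$-linear map
$$\mathrm{ev}:\operatorname{Hom}(1_\lambda,U)\to\rho(U),\qquad f\mapsto\rho(f)\,\omega_{1_\lambda}.$$

**Lemma 8.** If $F:1_\lambda\to U$ is a diagram whose surface is a union of discs, then $\mathrm{ev}(F)=v\,a_F\,\omega_U$ for a degree-zero unit $v$. If $u\in\Bbbk^\times$, one can take $v\in\Bbbk^\times$.

*Proof.* Up to $\Bbbk^\times$, the vector $\omega_{1_\lambda}$ is obtained from $1\in V(\varnothing)$ by births of nested circles, starting with the outermost. Follow these births by the operations of $\rho(F)$. The surface traced out is $\Sigma(F)$ with discs attached along boundary arcs, so it is again a union of discs. At any intermediate time, each component $K$ of the surface traced so far has genus zero and nonempty boundary.

Choose a tree whose vertices are the boundary circles of $K$. Let $\Delta_K$ be the product of the elements $\Delta[c,c']$ over its edges. By Lemma 1 and the identity
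$$\Delta[c,c']\Delta[c',c'']=\Delta[c,c']\Delta[c,c''],$$
this product is independent of all choices up to a power of $\pi$. By (F), a dot multiplying $\Delta_K$ may be placed on any boundary circle of $K$.

We claim that the current vector is, up to $\Bbbk^\times$,
$$\prod_K v_Ka_K\Delta_K\ \cdot\ (\text{product of all current labels}).$$
Here $a_K$ is the product of the dots of $F$ on $K$, and $v_K$ is a power of $u$. Each operation preserves this form:

* Dots, isotopies and operations on labels clearly do.
* A birth adds a component with $\Delta_K=1$.
* A split adds a vertex and an edge to a tree.
* A merge must involve two different components, since otherwise it would create genus. It joins two trees at a vertex.
* At a death, $K$ has another boundary circle, since no closed component is created. Choose the dying circle to be a leaf, place the dots elsewhere, and use $\varepsilon_1\Delta=1$.

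At the end, every component has one boundary circle, so every $\Delta_K$ equals $1$. ∎

*Proof of Theorem A.* By bending, we may assume that $W=1_\lambda$ and $W'=U$. By Proposition 4, some disc foam generates $\operatorname{Hom}(1_\lambda,U)$. By Lemma 8, $\mathrm{ev}$ sends this generator to a free generator of $\rho(U)$. Hence $\mathrm{ev}$ is an isomorphism. Applying Lemma 8 to $F_0$ and to $F$ now gives all the assertions. ∎

The proof also shows that $f\mapsto\rho(\bar Wf)$ is injective on $\operatorname{Hom}(W,W')$. In this sense the representation is faithful, and it computes the coordinates of any foam in the basis.

## 6. Proof of Theorem B

Assume the basis property. An identity in a tensor power of $A$ that involves only some of the factors already holds in those factors. To see this, multiply the unused factors into one of the used ones.

**Step 1: the Frobenius axioms.** Let $\top$ and $\bot$ be the closed circles in the target and source of the disc foam $\nu=\mathrm{cup}\circ\mathrm{cap}$. Relation (R5) says
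$$1_{MS}=\Delta[\top,\bot]\cdot\nu.$$
The element $a[\top]-a[\bot]$ kills $1_{MS}$. Since $\nu$ is a free generator, $a[1]\Delta=a[2]\Delta$.

Now compose (R5) with the cap. Using (R4) and $\mu(\delta,q)\mu(q,\beta_i)=\mu(q,-\alpha_i)$, we obtain $\mathrm{cap}=(\varepsilon_1\Delta)\cdot\mathrm{cap}$. Hence $\varepsilon_1\Delta=1$, and (F) holds.

**Step 2: the bubbles.** By interchange and (R1), $a[i]-a[i+1]$ kills $\mathrm{unzip}_i$. It therefore kills $\Theta_i[i,i+1]$. By Lemma 1, $\Theta_i=Z_iu_i\Delta$ for some $u_i\in A_0$.

Precompose (R7) with the disc foam $P_i$ and use (1). This gives
$$Z_{i+1}\kappa_iu_{i+1}=1. \tag{5}$$

**Step 3: the handle condition.** Omit the index $i$, and place dots on the circle $MS$. Interchange and (R3) give
$$\begin{aligned}(S\,\mathrm{cap})\circ q\circ(\mathrm{zip}\,S)&=\mu(q,\alpha)X\,q,\\(\mathrm{unzip}\,S)\circ p\circ(S\,\mathrm{cup})&=\mu(\beta,p)Z^2\,p,\\(M\,\mathrm{unzip})\circ p\circ(\mathrm{cup}\,M)&=\mu(\beta,p)YZ^2\,p.\end{aligned} \tag{6}$$
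On the right, the dots lie on the remaining arc. For each term $p\otimes q$ of $\Delta$, we have
$$\mu(\delta,q)\mu(q,\alpha)\mu(\beta,p)=\mu(\beta,\delta)=YZ^{-1}. \tag{7}$$

Insert (R5) in the middle of $(\mathrm{unzip}\,S)\circ(\mathrm{zip}\,S)$. By (6) and (7), this composite is the dot $XYZH=ZH$ on $S$. By (R6), it is the dot $Zu_iH$. Since $1_S$ is a disc foam, $u_iH=H$.

**Step 4: adjacent colours.** By interchange,
$$\mathrm{zip}\circ\mathrm{unzip}=Z\,(SM\,\mathrm{unzip})\circ(\mathrm{zip}\,SM).$$
Apply (R5) to the middle two letters of $SMSM$. By (6) and (7),
$$\mathrm{zip}\circ\mathrm{unzip}=XZ^2\,\Delta[M,S], \tag{8}$$
where $M$ and $S$ denote the corresponding arcs of $|SM|$.

Put $W=S_{i+1}M_{i+1}S_i$. Insert (R7) in the middle of $(\mathrm{unzip}_iW)\circ(\mathrm{zip}_iW)$. Interchange and (R3) turn the result into
$$\mu(\beta_{i+1},\alpha_i)\,\mu(\beta_i,\alpha_{i+1})\,X_iZ_i^2\,\kappa_i\cdot(\mathrm{zip}_{i+1}\circ\mathrm{unzip}_{i+1})S_i .$$
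The first two factors multiply to
$$\mu(\delta,\alpha_i)\mu(\delta,\alpha_{i+1})=X_iZ_i^{-1}X_{i+1}Z_{i+1}^{-1}.$$
In $|W|$, the arc $M_{i+1}$ is connected to the top position $i$, and the arc $S_{i+1}$ to the top position $i+1$. By (8), our composite is therefore
$$Z_iZ_{i+1}\kappa_i\,\Delta[i,i+1]\,W.$$
By (R6), it also equals $Z_iu_i\Delta[i,i+1]W$.

The identity of $W$ is a disc foam, and these two positions lie on different discs. Thus $(u_i-Z_{i+1}\kappa_i)\Delta=0$. Applying $\varepsilon_1$ gives $\kappa_i=Z_{i+1}^{-1}u_i$.

Together with (5), this yields $u_iu_{i+1}=1$ for $1\le i\le d-2$. Since $d\ge3$, the element $u=u_1$ is a unit, and (2) holds. ∎

## 7. Proof of Theorem C

### 7.1 The isomorphism

Here $\Delta=x\otimes1+\pi\,1\otimes x$, and $uH=H$ means $(1+\pi)(u-1)=0$. For $i\ge0$, put $t_i=1$ if $i$ is even and $t_i=u^{-1}$ if $i$ is odd. Then
$$u_i=t_{i-1}/t_i,\qquad(1+\pi)t_i=1+\pi.$$

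Write $x_j=x[j]$. For a thin position $j$ of an object $\lambda$, define
$$z_j=\sum_{\substack{l<j\\ l\text{ thin}}}(t_{l-1}-t_l)x_l,\qquad y_j=t_{j-1}x_j+z_j .$$
Every coefficient of $z_j$ is killed by $1+\pi$. Define $\Phi:\mathbf F_d(A,u)\to\mathbf F_d(A,1)$ by
$$x_j\mapsto y_j,\qquad\mathrm{zip}_i\mapsto t_{i-1}\mathrm{zip}_i,\qquad\mathrm{cap}_i\mapsto t_{i-1}^{-1}\mathrm{cap}_i,$$
fixing the other generators. Interchange, (R2) and (R3) are clearly preserved. We check the remaining relations.

*Relation (R1).* We have $x_l^2=0$ and $x_lx_{l'}=\pi x_{l'}x_l$. Each cross term of $y_j^2$ is therefore divisible by $1+\pi$ times a coefficient of $z_j$. Hence $y_j^2=0$.

If $i$ and $i+1$ are thin, then
$$y_{i+1}-y_i=t_i(x_{i+1}-x_i), \tag{9}$$
so $y_iS_i=y_{i+1}S_i$.

For $j<i$, the formulas for $y_j$ on the two sides of $S_i$ agree. For $j>i+1$, they differ by $(t_{i-1}-t_i)(x_i-x_{i+1})$, which kills $S_i$. Thus $y_jS_i=S_iy_j$ in both cases.

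*Relations (R4) and (R5).* The term $z_i$ slides out of $M_iS_i$. Hence $\mathrm{cap}\circ z_i\circ\mathrm{cup}=0$. For $\nu=\mathrm{cup}\circ\mathrm{cap}$ we also have
$$z_i\circ\nu+\nu\circ z_i=(1+\pi)z_i\circ\nu=0.$$
In both relations, the remaining coefficient $t_{i-1}$ of $x_i$ cancels the rescaling of the cap.

*Relation (R6).* By (9),
$$y_i+\pi y_{i+1}=(1+\pi)y_i+\pi t_i(x_{i+1}-x_i)=t_i(x_i+\pi x_{i+1}).$$
Consequently
$$\Phi(\mathrm{unzip}\circ\mathrm{zip})=t_{i-1}Z_i(x_i+\pi x_{i+1})=Z_iu_i(y_i+\pi y_{i+1}).$$

*Relation (R7).* The composite $P_i\circ Q_i$ is multiplied by $t_i/t_{i-1}=u_i^{-1}$. This cancels the factor $u_i$ in $\kappa_i$.

So $\Phi$ is well defined. The change from the $x_j$ to the $y_j$ is triangular with invertible diagonal entries, so every generator lies in the image. By Theorem A, $\Phi$ is on each Hom space a surjection between free $\Bbbk$-modules of the same finite rank. It is therefore bijective.

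Taking $u=XY$ gives $\mathbf{GFoam}'_d\cong\mathbf{GFoam}_d$. This proves part (1).

### 7.2 An algebra for which the twist is an invariant

Let $R=\Bbbk$ be a field of characteristic different from $2$. Let $A$ have basis $1,a,a',b,b',w$, where the only nonzero products of basis elements other than $1$ are
$$ab=ba=a'b'=b'a'=w.$$
This is the cohomology ring of a connected sum of two copies of $S^1\times S^2$.

Let $G=\mathbb Z^3$ have basis $|a|,|a'|,\delta$. Put $|b|=\delta-|a|$, $|b'|=\delta-|a'|$ and $|w|=\delta$. Let $\ell:G\to\mathbb Z$ send the three basis elements to $1,1,3$, and set $\mu(g,g')=(-1)^{\ell(g)\ell(g')}$. The coefficient of $w$ is a Frobenius trace. Since $\pi=-1$, Lemma 1 gives $H=0$.

Let $d\ge3$, and let $\Phi:\mathbf F_d(A,u)\to\mathbf F_d(A,u')$ be an isomorphism over webs. Let $\lambda$ be the object whose positions are all thin. By Theorem A, $\operatorname{End}(1_\lambda)=A^{\otimes d}$.

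For $c\in\{a,a',b,b'\}$, the grading forces $\Phi(c[j])$ to be a nonzero linear combination of the $c[l]$. The relations $aa'=ab'=a'b=0$ then force all four images to be supported at one common position $\tau(j)$. Since $\Phi$ is injective, $\tau$ is a permutation.

The element $\Phi(c[i])-\Phi(c[i+1])$ kills $S_i$. By Theorem A, $\tau$ must preserve $\{i,i+1\}$, and the two coefficients must agree. Since $d\ge3$, it follows that $\tau$ is the identity. Thus $\Phi$ acts at every position by the same graded automorphism $\psi$ of $A$. Write $\psi(w)=tw$. Then $\varepsilon\psi=t\varepsilon$, so Lemma 1 gives $(\psi\otimes\psi)\Delta=t\Delta$.

Every tensor power of $A$ has degree-zero part $\Bbbk$. By Theorem A, $\Phi$ therefore multiplies the cup, cap, zip and unzip of colour $1$ adjacent to $\lambda$ by scalars. Denote these by $n_{\rm cup}$, $n_{\rm cap}$, $n_{\rm zip}$ and $n_{\rm unzip}$. Relations (R3) and (R4) give
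$$n_{\rm cap}n_{\rm zip}=n_{\rm cup}n_{\rm unzip}=t\,n_{\rm cap}n_{\rm cup}=1.$$
Hence $n_{\rm zip}n_{\rm unzip}=t$. Applying $\Phi$ to (R6) now gives $tZ_1u'\Delta=Z_1ut\Delta$, so $u=u'$. ∎
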